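# Optimal Error Bars on Thermodynamic Properties from Quantum Monte Carlo Energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the internal energy, specific heat, entropy and free energy of a quantum system using noisy energies at finitely many temperatures $T\ge T_0$ and the entropy sum rule. No Ansatz is made for the energy. We determine the smallest worst-case error that any method can achieve from this information, up to powers of $\ln(1/\varepsilon)$ and uniformly in the system size, and we prove that our bounds attain it. Here $\varepsilon$ is the precision of the energy per site. For total entropy $S_\infty$, the error exponent is explicit and vanishes at

$$T_*=\frac{2T_0}{\pi}\arctan\frac{S_\infty}{\ln(1/\varepsilon)} .$$

Within the simulated range we also find the error of the specific heat, with its sharp asymptotic constant.

## I. *Introduction*

A Quantum Monte Carlo (QMC) simulation measures the internal energy $E(T)$ at a few temperatures. The specific heat $C$, entropy $S$ and free energy $F$ must be inferred from these values, often below the lowest temperature that could be simulated.

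Huscroft, Gass and Jarrell [1] treated this problem with Maximum Entropy, using the known total entropy $S_\infty=\int_0^\infty C\,dT/T$ as prior information. Their method rests on a linear Ansatz for $E(T)$. They also wrote down the exact representation in terms of the many-body density of states, but set it aside because it is nonlinear. Here we use the exact representation and determine how much the data and the sum rule imply.

Sec. II reviews earlier methods, and Sec. III states our method and results. Sec. IV solves the extremal problem behind them. Secs. V and VI prove the upper and lower bounds. Sec. VII discusses the model of Ref. [1], and Sec. VIII is a summary. The work is analytical, and no simulations are reported.

## II. *Background*

The usual procedure is to fit $E(T)$ and differentiate the fit. Polynomials, sums of exponentials and Gaussian processes [2] have been used. Sum rules have also been used to interpolate high-temperature series [3]. In each case the error depends on an assumed form or smoothness.

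Ref. [1] writes the energy as a positive superposition of Fermi and Bose modes. With the signs that make $C\ge0$, this gives

$$T^2C=\int d\omega\,\frac{\omega^2}{4}\left[\frac{\rho_F(\omega)}{\cosh^2(\omega/2T)}+\frac{\rho_B(\omega)}{\sinh^2(\omega/2T)}\right],\qquad \rho_F,\rho_B\ge0,$$

so $T^2C$ can never decrease with $T$. This excludes even two spins bound into a singlet by an exchange $J$. There $T^2C=J^2p(1-p)$, where $p$ is the triplet probability. This equals $J^2/4$ at $T=J/\ln3$ and tends to $3J^2/16$ at high temperature. Every curve of the Ansatz therefore has a supremum relative error of at least $1/7$ in $C$, however good the data.

A second approach reports the range of a quantity over all positive spectra that fit the data. Gordon [4] bounded partition functions in this way from exact moments. Lawrence [5] and Mutzel and Tilloy [6] bound linear functionals of spectral densities from noisy correlators. We adopt their viewpoint. Those works do not determine the width of such bounds for thermodynamic data. The certified bounds of Ref. [7] use the operator structure of the Hamiltonian, which is different information.

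The closest sharp result known to us is that of Brown and Grabovsky [8]. A completely monotone function, such as the partition function $Z$, known to precision $\varepsilon$ on $[0,1/T_0]$ is determined at $1/T$ to precision $\varepsilon^{\gamma+o(1)}$, with $\gamma=(2/\pi)\arcsin(T/T_0)$. Both errors are measured against the norm of $Z$ on the data interval, which can exceed $Z(1/T)$ by a factor exponential in the volume. Thermodynamics requires the error of $\ln Z$ at fixed precision and large volume. Our result covers that regime and contains their exponent as a limit.

## III. *Overview of the Method*

Let $H$ have dimension $D$, ground-state degeneracy $g$, and spectrum in a known interval $[0,W]$. The sum rule reads $S_\infty=\ln(D/g)$. We assume $S_\infty\ge1$ and, enlarging $W$ if necessary, $W\ge S_\infty T_0$.

Call a positive measure $\rho$ on $[0,W]$ *admissible* if it has total mass $e^{S_\infty}$ and an atom of mass at least $1$ at the bottom $\omega_0$ of its support. The density of states divided by $g$ is admissible. With $\beta=1/T$, define

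$$Z=\int e^{-\beta\omega}d\rho,\quad E=-(\ln Z)',\quad C=\beta^2(\ln Z)'',\quad S=\ln Z+\beta E,\quad F=-T\ln Z .$$

Put $\beta_0=1/T_0$. The data are intervals $[E_i^-,E_i^+]$ for the energy at the points $x_i=i\beta_0/M$, $0\le i\le M$, with

$$E_i^+-E_i^-\le\varepsilon S_\infty T_0,\qquad M\ge\beta_0W\ln^3\frac{W}{\varepsilon S_\infty T_0}. \tag{1}$$

Although $E$ is nonlinear in $\rho$, agreement with the data is a linear condition:

$$\int(\omega-E_i^-)e^{-x_i\omega}d\rho\ \ge\ 0\ \ge\int(\omega-E_i^+)e^{-x_i\omega}d\rho . \tag{2}$$

The method returns the *band* of each quantity, meaning its range over all admissible $\rho$ satisfying Eq. (2).

To find a band, fix $\omega_0$ and the value of $E$ at the temperature of interest. All constraints are then linear. The quantities $S$ and $F$ are monotone functions of the linear functional $Z$, and $C$ is a ratio of linear functionals. Each band edge therefore comes from a linear program over measures, optimized over two scalars. Whenever the data intervals contain the true energies, all bands contain the true curves at all temperatures.

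Let $w_X(T)$ be the supremum of $|X_1(T)-X_2(T)|$ over admissible pairs whose energies differ by at most $\varepsilon S_\infty T_0$ at every $x_i$. Our band for $X$ is never wider than $w_X$, and no method can guarantee an error below $w_X/2$.

Write $\Lambda=\ln(1/\varepsilon)$, $b=T/T_0$ and

$$b_*=\frac{T_*}{T_0}=\frac2\pi\arctan\frac{S_\infty}{\Lambda}. \tag{3}$$

Set $I=0$ for $b\le b_*$ and $I=\Lambda$ for $b\ge1$. For $b_*<b<1$ there are unique $\alpha>0$ and $z_1>z_0>0$ with

$$\alpha=\frac2\pi\Big(\frac{\Lambda z_0}{S_\infty}-1\Big),\qquad \alpha z_0+\frac2\pi\arctan z_0=b,\qquad \alpha z_1+\frac2\pi\arctan z_1=1, \tag{4}$$

and we set

$$I=\frac{2\Lambda}{\pi}\arcsin\frac{z_0}{z_1}-S_\infty\alpha\sqrt{z_1^2-z_0^2}. \tag{5}$$

**Theorem 1.** *There are absolute constants $K$ and $\varepsilon_0>0$ with the following property. Let $\varepsilon\le\varepsilon_0$ and $\Lambda^{-2}\le b\le\Lambda^2$. Then*

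$$\Lambda^{-K}e^{-I}\ \le\ \frac{w_E}{S_\infty T_0},\ \ \frac{w_S}{S_\infty},\ \ \frac{w_C}{S_\infty^2}\ \le\ \Lambda^{K}e^{-I}.$$

*If also $T\ge T_*$, then $w_F/T_0$ is within a factor $\Lambda^{K}$ of $e^{-I}+\varepsilon S_\infty$.*

*The lower bounds assume $W\ge\Lambda^5S_\infty T_0$. They hold even with data at every temperature above $T_0$. If $e^{S_\infty}=D/g$ with integers $D$ and $g\ge\varepsilon^{-3}$, they are realized by pairs of $D$-dimensional Hamiltonians with $g$-fold ground states.*

Two limits follow from Eq. (4).

*High precision.* Let $\Lambda\to\infty$ at fixed $S_\infty$ and $b<1$. Then $\alpha z_0\to b$ and $\alpha z_1\to1$, so $I/\Lambda\to(2/\pi)\arcsin b$. This is the exponent of Ref. [8].

*Large systems.* Let $S_\infty\to\infty$ at fixed $\varepsilon$ and fixed $a=(T-T_*)/(T_0-T_*)\in(0,1)$. Then $z_0\sim S_\infty/\Lambda$, $\alpha z_0^2\to2a/\pi$ and $\alpha z_1^2\to2/\pi$, so

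$$I\to\frac{2\Lambda}{\pi}\Big[\arcsin\sqrt a-\sqrt{a(1-a)}\Big],\qquad T_0-T_*\sim\frac{2\Lambda T_0}{\pi S_\infty}.$$

The scale $S_\infty^2$ in $w_C$ is that of a first-order transition. When the energy fluctuations are smaller, the band is narrower, without any change in the method.

**Theorem 2.** *For $\sigma>0$ put $\delta=\varepsilon S_\infty T_0/\sigma$ and $\lambda=\ln(1/\delta)$. Suppose that some admissible spectrum satisfying Eq. (2) has energy variance at most $\sigma^2$ on $[\beta-\lambda/\sigma,\beta+\lambda/\sigma]\subset[0,\beta_0]$. Then the band for $C$ at $\beta$ has width at most*

$$(1+o(1))\,\beta^2\sigma^2\,\delta\sqrt{2\ln(1/\delta)}$$

*as $\varepsilon,\delta\to0$, uniformly in the other parameters. The constant cannot be lowered.*

Theorem 2 is proved in Appendix B. From now on $s=S_\infty$, $\Lambda$ is large, and $K$ denotes absolute constants that may change from line to line.

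## IV. *The Extremal Problem*

Let $\mathcal U(s,\Lambda,b)$ be the set of subharmonic functions $u$ on $\operatorname{Re}\zeta>0$ such that

$$u(\zeta)\le s(\operatorname{Re}\zeta-1)_+\ \text{ everywhere},\qquad u\le-\Lambda\ \text{ on }(0,b].$$

The first condition will express the sum rule and the second the data. For the standard potential theory used below, see Ref. [9].

**Lemma 1.** *We have $\sup_{u\in\mathcal U}u(1)=-I$, and $I>0$ for $b>b_*$.*

*Proof.* For $b\ge1$ the constant $-\Lambda$ is extremal. Suppose next that $b_*<b<1$, and consider

$$\zeta(z)=\alpha z+\frac2\pi\arctan z,\qquad \zeta'(z)=\alpha\,\frac{z^2+t_*^2}{z^2+1},\qquad t_*^2=1+\frac2{\pi\alpha}.$$

This Schwarz–Christoffel map takes $\operatorname{Re}z>0$ onto $\operatorname{Re}\zeta>0$ minus two vertical rays on $\operatorname{Re}\zeta=1$, with tips $\zeta(\pm it_*)$. The points $z=it$ go to the imaginary axis for $|t|<1$. They go to the left side of the upper ray for $1<t<t_*$ and to its right side for $t>t_*$. Also $\zeta(z_0)=b$ and $\zeta(z_1)=1$.

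On the half-plane cut along $(0,z_0]$, put

$$\Phi(z)=s\alpha\sqrt{z^2-z_0^2}-\frac{2\Lambda}\pi\arcsin\frac{z_0}z,\qquad v(\zeta(z))=\operatorname{Re}\Phi(z).$$

The function $v$ is symmetric under conjugation and harmonic off the cuts. It extends continuously, with value $0$ on the rays and $-\Lambda$ on $(0,b]$, and $v(1)=-I$. The first of Eqs. (4) says that $s\alpha t_*^2=2\Lambda z_0/\pi$, which gives

$$\frac{d\Phi}{d\zeta}=\frac{s\,(1+z^2)}{z\sqrt{z^2-z_0^2}}. \tag{6}$$

In the first quadrant, $0<\arg(1+z^2)<\arg z^2<\arg(z^2-z_0^2)<\pi$. Hence Eq. (6) has negative imaginary part there, and $v$ increases strictly with $|\operatorname{Im}\zeta|$ off the rays.

As $\operatorname{Im}\zeta\to\infty$ along a vertical line, $z\to i$ if $\operatorname{Re}\zeta<1$ and $z\to\infty$ if $\operatorname{Re}\zeta>1$. In both cases $v\to s(\operatorname{Re}\zeta-1)_+$. Thus $v$ obeys the required upper bound. Comparison with a tip gives $v(1)<0$.

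The same monotonicity gives the sub-mean inequality on $(0,b)$. On the upper ray, Eq. (6) equals $s(t^2-1)/(t\sqrt{t^2+z_0^2})$, which increases with $t>1$. The normal derivative of $v$ therefore jumps upward across the rays. The three endpoints of the cuts are removable by continuity. Hence $v$ is subharmonic and belongs to $\mathcal U$.

For any $u\in\mathcal U$ we have $u(\zeta(z))\le s\alpha\operatorname{Re}z$. So $u(\zeta(z))-\operatorname{Re}\Phi(z)$ is subharmonic and bounded above on the cut half-plane. Its upper limit is at most $0$ at every boundary point except possibly $0$ and $\infty$. The extended maximum principle gives $u(1)\le v(1)$.

Finally, let $b\le b_*$. Construct $v$ with $\Lambda$ replaced by $\Lambda_1>s\cot(\pi b/2)\ge\Lambda$. It belongs to $\mathcal U(s,\Lambda,b)$. As $\Lambda_1$ decreases to $s\cot(\pi b/2)$, we have $\alpha\to0$ and $z_0/z_1\to0$, so $v(1)\to0$. ∎

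We need three consequences. First, Eq. (6) decreases for real $z>z_0$, so each $v$ above is concave on $[b,1]$. Second, $I$ is nondecreasing in $b$. Third, subtracting constants from $u$ and multiplying $u$ by positive constants shows that

$$|I(s',\Lambda',b)-I(s,\Lambda,b)|\le|\Lambda'-\Lambda|+\Lambda\,|s'/s-1|. \tag{7}$$

## V. *Width of the Bands*

We prove the upper bounds of Theorem 1. Measure energies in units of $sT_0$. Then $\beta_0=s$, the target is $\beta_1=s/b$, the tolerance is $\varepsilon$, and $W\ge1$.

Take a pair as in the definition of $w_X$ and put $\Delta=\ln(Z_1/Z_2)$, so that $\Delta(0)=0$. The differences of $E$, $S$, $C$ and $F$ are, respectively,

$$-\Delta',\qquad \Delta-\beta\Delta',\qquad \beta^2\Delta'',\qquad-\Delta/\beta. \tag{8}$$

*Between the simulated temperatures.* For real $x$ and complex $\beta$ with $|\beta-x|\le1/(2W)$, we have $|Z_i(\beta)/Z_i(x)-1|\le e^{1/2}-1$. So $\Delta'$ is analytic there and bounded by $10W$.

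Let $\mu=\max(\varepsilon,\sup_{[0,s]}|\Delta'|)$. Lemma 2 of Appendix A gives $|\Delta''|\le K\mu W\ln^2(W/\varepsilon)$ on $[0,s]$. The grid spacing in Eq. (1) then gives $\mu\le\varepsilon+K\mu/\Lambda$. Hence

$$|\Delta'|\le(1+K/\Lambda)\,\varepsilon\le2\varepsilon\quad\text{on }[0,s]. \tag{9}$$

*Consequences of the sum rule.* Consider one admissible spectrum, shifted so that $\omega_0=0$. Then $\ln Z\ge0$, and Jensen's inequality gives $0\le S\le s$. Therefore $0\le E\le s/\beta$. Convexity of $\ln Z$ gives $Z(\beta-\beta/s)\le eZ(\beta)$, that is,

$$\langle e^{\beta\omega/s}\rangle_\beta\le e .$$

It follows that $C\le Ks^2$, and that $|Z(\beta)/Z(\beta_1)-1|\le e^{1/4}-1$ for $|\beta-\beta_1|\le1/(4b)$.

Applying the bound on $E$ at $\beta_0$, the ground energies of our pair differ by at most $2$. So $|\Delta'(\beta)|\le2+s/\beta$ for all $\beta>0$. Also, with $\ell=\Lambda^{-3}$, the function $\Delta$ is analytic on $|\beta-\beta_1|\le2\ell$, and there

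$$|\Delta(\beta)-\Delta(\beta_1)|\le2. \tag{10}$$

These estimates already prove the upper bounds for $E$, $S$ and $C$ when $e^{-I}>\Lambda^{-4}$. They do so for $F$ as well, since $|\Delta(\beta_0)|\le2\varepsilon s$, and $b_*\le b<1$ implies $\beta_1-\beta_0\le\Lambda/b$. We may thus assume $e^{-I}\le\Lambda^{-4}$.

*Extrapolation.* Let $b<1$ and $\beta_0<x\le\beta_1$. Label the pair so that spectrum 1 has the lower ground energy, and take that energy as the zero. Put

$$\tilde Z_2=e^{\Delta(\beta_0)}Z_2,\qquad m=\max\{Z_1(x),\tilde Z_2(x)\}\ge1 .$$

Both $Z_1$ and $\tilde Z_2$ are nonincreasing, log-convex, and at most $e^{s(1+2\varepsilon)}$ at $\beta=0$. Since $|Z(\beta)|\le Z(\operatorname{Re}\beta)$, for $\operatorname{Re}\zeta>0$ we have

$$|Z_1(x\zeta)|,\ |\tilde Z_2(x\zeta)|\le m\,e^{s(1+2\varepsilon)(1-\operatorname{Re}\zeta)_+}.$$

For $0<\zeta\le\beta_0/x$, Eq. (9) bounds their difference by the right-hand side times

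$$2\varepsilon x(1-\zeta)\le2\varepsilon\Lambda^3e^{s(1-\zeta)/\Lambda}.$$

With $s'=s(1+2/\Lambda)$, it follows that

$$u(\zeta)=s'(\operatorname{Re}\zeta-1)+\ln\frac{|Z_1(x\zeta)-\tilde Z_2(x\zeta)|}{2m}$$

belongs to $\mathcal U(s',\Lambda-3\ln\Lambda,\beta_0/x)$. Lemma 1, monotonicity in $b$ and Eq. (7) give $u(1)\le-I+3\ln\Lambda+2$. But $2e^{u(1)}=1-e^{-|\Delta(x)-\Delta(\beta_0)|}$, so

$$|\Delta(x)-\Delta(\beta_0)|\le K\Lambda^3e^{-I}. \tag{11}$$

*Derivatives.* Eqs. (9) and (11) give $|\Delta-\Delta(\beta_1)|\le K\Lambda^3e^{-I}$ on $[\beta_1-\ell,\beta_1]$. For $b\ge1$, Eq. (9) alone suffices. By Eq. (10) and Lemma 2,

$$|\Delta'(\beta_1)|,\ |\Delta''(\beta_1)|\le\Lambda^Ke^{-I}.$$

Also $|\Delta(\beta_1)|\le2\varepsilon s+\Lambda^Ke^{-I}$. Since $\varepsilon\le e^{-I}$, Eq. (8) yields all the upper bounds. ∎

## VI. *Spectra That the Data Cannot Distinguish*

We now prove the lower bounds, in the same units. The two spectra will be perturbations of a two-level system with a first-order transition near $\beta_1$.

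We use Ohsawa's form of the Ohsawa–Takegoshi extension theorem, with the constant of Guan and Zhou [10]. In one variable it states the following. If $V$ is subharmonic on a plane domain $\Omega$ and finite at $\beta_1\in\Omega$, there is a holomorphic $f$ on $\Omega$ with

$$f(\beta_1)=e^{V(\beta_1)},\qquad\int_\Omega\frac{|f|^2e^{-2V}}{(1+|\beta-\beta_1|^2)^2}\,dA\le\pi. \tag{12}$$

*The weight.* Put $\eta=\Lambda^{-3}$, $r=\Lambda^{-6}$, $\Omega=\{\operatorname{Re}\beta>-\eta\}$, $\xi=\beta-\beta_1$ and $b'=b(1-1/\Lambda)$. We need a subharmonic $V$, symmetric under conjugation, such that:

1. $V\le b'(\operatorname{Re}\xi)_+$ on $\Omega$.
2. $V\le1-\Lambda$ within distance $2r$ of $[0,s]$.
3. $V(\beta_1)\ge-I-3$.

For $b\ge1$ take $V=-\Lambda$. For $b<1$, Sec. IV and Eq. (7) supply $v\in\mathcal U(s-s/\Lambda,\Lambda,b)$ that is concave on $[b,1]$, with $v(1)\ge-I-2$ and $v(b)\ge-\max(\Lambda,s/b)\ge-s\Lambda^2$. Take

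$$V(\beta)=v\Big(b\,\frac{\beta+\eta}{s+\eta}\Big).$$

At $\beta_1$ the argument of $v$ is $(s+b\eta)/(s+\eta)<1$. This gives property 1 and, by concavity, property 3.

For property 2, consider the disc of radius $\eta$ about a point of $[0,s]$. There $V\le1$, and $V\le-\Lambda$ along the leftward radius. In the disc slit along that radius, the circle has harmonic measure at most $K\sqrt{r/\eta}=K\Lambda^{-3/2}$ from points within $2r$ of the center. Property 2 follows.

*The perturbation.* Take $f$ from Eq. (12), symmetrized so that it is real on the real axis. The mean-value inequality on discs of radius $r$ gives, for $\operatorname{Re}\beta\ge-\eta/2$,

$$|f(\beta)|\le Kr^{-1}(1+|\xi|^2)\exp\sup_{|\beta'-\beta|\le r}V(\beta').$$

For $j\in\{0,1,2\}$, $\tau=b/(6\Lambda)$ and a large absolute constant $A$, define

$$G(\beta)=\Lambda^{-A}f(\beta)\,\xi^j\,e^{-b'\xi}\,\frac{\beta}{\beta+1}\left(\frac{1-e^{-\tau\xi}}{\tau\xi}\right)^6.$$

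Since $b'+6\tau=b$, we obtain

$$|G(\beta)|\le\kappa\,\frac{e^{b(-\operatorname{Re}\xi)_+}}{1+|\xi|^2},\qquad \kappa=\Lambda^{K-A}, \tag{13}$$

with $K$ independent of $A$. Within distance $r$ of $[0,s]$, the same bound holds with an extra factor $\varepsilon$.

Let $h$ be the inverse Laplace transform of $G$. It is real and may be computed on any line $\operatorname{Re}\beta=x\ge-\eta/2$. Letting $x\to\infty$ shows that $h$ vanishes for $\omega<0$. The choices $x=\beta_1$ and $x=-\eta/2$ give

$$|h(\omega)|\le\kappa\min\{e^{\beta_1\omega},\,e^{s-\eta(\omega-b)/2}\}. \tag{14}$$

Also $\int h\,d\omega=G(0)=0$.

Put $Y(\beta)=e^{(s-b\beta)_+}$. Use the first bound in Eq. (14) for $\omega\le b$ and the second for $\omega>b$. For large $A$ this gives

$$\int\omega^l|h|\,e^{-\beta\omega}d\omega\le\kappa\Lambda^KY\le Y/10\qquad(\beta\ge0,\ l=0,1,2).$$

*The two spectra.* Let $h_\pm$ be the positive and negative parts of $h$, and set

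$$\rho_\pm=\delta_0+p\,\delta_b+h_\pm\,d\omega,\qquad p=e^s-1-\int h_+\,d\omega\ \ge\ e^s/2 .$$

Both measures have mass $e^s$ and a unit atom at $0$. Their partition functions satisfy $Z_+-Z_-=G$, $Y/2\le Z_\pm\le3Y$, and $|Z_\pm^{(l)}|\le\Lambda^KY$ for $l\le2$.

Let $\Delta=\ln(Z_+/Z_-)$. On $[0,s]$, the improved form of Eq. (13) and Cauchy's estimate give, for large $A$,

$$|\Delta'|=\frac{|G'+E_-G|}{Z_+}\le\kappa\Lambda^K\varepsilon\le\frac\varepsilon2 .$$

The two energies thus agree within the tolerance at every temperature above $T_0$.

Now fix $A$. At $\beta_1$ the first $j$ Taylor coefficients of $G$ vanish, and $|G^{(j)}(\beta_1)|\ge\Lambda^{-K}e^{-I}$. Since $Y(\beta_1)=1$, the same statements hold for $\Delta$. By Eq. (8):

- $j=1$ gives the lower bounds for $E$ and $S$.
- $j=2$ gives the lower bound for $C$.
- $j=0$ gives the term $e^{-I}$ for $F$.

The term $\varepsilon S_\infty$ for $F$ comes from translating a two-level spectrum by $\varepsilon$.

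*Finite bandwidth and dimension.* Move all mass above $\omega=\Lambda^5$ to the atom at $b$. By Eq. (14), this changes $Z_\pm^{(l)}$ by at most $\varepsilon^2Y$ for $l\le2$.

If $e^s=D/g$ with $g\ge\varepsilon^{-3}$, also round each distribution function down to a multiple of $1/g$. This preserves the total mass and the ground atom, and it produces $D$ eigenvalues of weight $1/g$ each. Integration by parts bounds the change in $Z_\pm^{(l)}$ by $2\Lambda^{10}/g\le\varepsilon^2$.

These operations change $\Delta$, $\Delta'$ and $\Delta''$ by at most $\Lambda^K\varepsilon^2$. Since $e^{-I}\ge\varepsilon$, both the tolerance and the lower bounds are preserved. This completes the proof of Theorem 1. ∎

The same pairs limit statistical methods. Suppose that $n$ independent measurements, each with Gaussian error $\sigma_0$, are made at adaptively chosen temperatures above $T_0$. Choose $\varepsilon$ so that $\varepsilon S_\infty T_0=\sigma_0/\sqrt n$. The two laws of the data then have relative entropy at most $1/2$. By Pinsker's inequality, any estimator errs by at least half the separation, with probability at least $1/4$, on one of the two systems.

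## VII. *Example: The Periodic Anderson Model*

Ref. [1] studied the 3d Periodic Anderson Model with $T_0=0.08$ and a total entropy of $3.375\ln2$ per site. For illustration take 64 sites and $\varepsilon=10^{-3}$. Then $S_\infty\approx150$, and Eq. (3) gives $T_*\approx0.97\,T_0$. This is the temperature at which the exponent vanishes. It is not a numerical error bar, because we have not evaluated $K$ or $\varepsilon_0$.

In general, a positive exponent at $T<T_0$ requires

$$\ln(1/\varepsilon)>S_\infty\cot\frac{\pi T}{2T_0}.$$

In the worst case, extrapolating by a fixed factor in temperature thus takes a precision exponential in the volume.

Particular data can be more favorable. Suppose the entropy band at some $\beta_r<\beta_0$ lies below $S_r\ge1$. For every spectrum that fits the data, $e^{-\beta_r(\omega-\omega_0)}\rho$ then has mass at most $e^{S_r}$. Scaled up to that mass, it is admissible with entropy $S_r$.

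By Eq. (9), the upper bounds for the energy and its variance now apply in the variable $\beta-\beta_r$, with precision $\varepsilon_r=2\varepsilon S_\infty T_0(\beta_0-\beta_r)/S_r$, provided $\varepsilon_r\le\varepsilon_0$. The exponent is positive for

$$\beta_r<\beta<\beta_r+\frac{\pi(\beta_0-\beta_r)}{2\arctan[S_r/\ln(1/\varepsilon_r)]}.$$

The guaranteed range therefore grows as the entropy left in the simulated window shrinks. This is consistent with the observation in Ref. [1] that the low-temperature error bars were large when much entropy remained unquenched.

## VIII. *Summary*

We have obtained error bands for $E$, $C$, $S$ and $F$ from QMC energies and the entropy sum rule, with no Ansatz. Their worst-case width is governed by the exponent of Eq. (5), which no method using the same information can improve.

The upper and lower bounds differ by powers of $\ln(1/\varepsilon)$ that do not depend on the system size. The extremal spectra are not claimed to come from local lattice Hamiltonians, so knowledge of locality, or of the absence of a transition, may allow better extrapolation. We have not analyzed the cost of solving the linear programs.

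## Appendix A: A derivative estimate

**Lemma 2.** *Let $J$ be a real interval of length $\ell$. Suppose $\phi$ is analytic with $|\phi|\le B$ within distance $\ell$ of $J$, and $|\phi|\le\mu\le B$ on $J$. Then, for $j=1,2$,*

$$|\phi^{(j)}|\le K\mu\,\ell^{-j}\ln^{2j}(eB/\mu)\quad\text{on }J.$$

*Proof.* The argument is classical. The region contains the Bernstein ellipse of $J$ with parameter $3$, so the $l$th Chebyshev coefficient of $\phi$ is at most $2B3^{-l}$ in modulus. Truncate at degree $n=\lceil\ln(eB/\mu)\rceil$. The remainder is at most $\mu$, so the polynomial is bounded by $2\mu$. Markov's inequality bounds its $j$th derivative by $K\mu n^{2j}\ell^{-j}$. Applied term by term, it gives the same bound for the remainder. ∎

## Appendix B: Proof of Theorem 2

Square-root logarithmic losses under differentiation are familiar for Gaussian mixtures [11]. To find the constant here, we localize the interpolation proof of Bernstein's inequality [12].

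*Upper bound.* Use units with $\sigma=1$. Let $z=x+iy$ be the displacement from $\beta$, and measure energies from the mean of the spectrum in the hypothesis. Take any two admissible spectra that fit the data, rescale their partition functions so that $Z_i=1$ at $z=0$, and put $\Delta=\ln(Z_1/Z_2)$.

By Eq. (9), $|\Delta'|\le\delta'=(1+o(1))\delta$ on $[-\lambda,\lambda]$. Comparison with the spectrum in the hypothesis likewise gives $Z_i(x)\le2e^{x^2/2}$ there. Hence $\psi=e^{-z^2/2}(Z_1-Z_2)$ satisfies

$$|\psi(x)|\le4\delta\lambda,\qquad|\psi(x+iy)|\le4e^{y^2/2}\qquad(|x|\le\lambda).$$

Put $k=\sqrt{2\lambda}$. On the rectangle $[-\lambda,\lambda]\times[0,k]$, the subharmonic function $\ln|\psi/(4\delta\lambda)|-ky$ is at most $0$ on the horizontal sides and at most $\lambda$ on the vertical sides. Seen from $|x|\le1$, the vertical sides have harmonic measure at most $Ke^{-\pi(\lambda-1)/k}=o(1/\lambda)$. With conjugation symmetry, this gives $|\psi|\le K\delta\lambda e^{k|y|}$ for $|z|\le1$.

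Since $\langle e^{|\omega|}\rangle_i\le Z_i(1)+Z_i(-1)<7$, we have $|Z_i-1|\le1/2$ for $|z|\le1/14$. There $|\Delta|\le2|Z_1-Z_2|$. Cauchy's estimate with radius $1/k$ gives

$$|\Delta'(z)|\le K\delta\lambda^2e^{k|y|}\qquad(|x|,|y|\le1/30).$$

Let $k'=k+\lambda^{1/4}$, and choose $d\in[1/40,1/30]$ with $k'd\in\pi\mathbb Z$. Integrate

$$\frac{\Delta'(z)\,\lambda^{-2z^2/d^2}}{z^2\cos k'z}$$

around the square $|x|,|y|\le d$.

On the vertical sides, $|\cos k'z|=\cosh k'y$, and the Gaussian factor is at most $\lambda^{-2}e^{\lambda^{1/4}|y|}$ for large $\lambda$. On the horizontal sides the integrand is at most $K\delta\lambda^4e^{-d\lambda^{1/4}}$. The integral is therefore $O(\delta)$.

The residue at $0$ is $\Delta''(0)$. The other poles are real, at $(n+\frac12)\pi/k'$, where the numerator is at most $\delta'$ in modulus. Hence

$$|\Delta''(0)|\le K\delta+\frac{\delta'k'}{\pi^2}\sum_{n\in\mathbb Z}\frac1{(n+\frac12)^2}=(1+o(1))\,\delta\sqrt{2\lambda},$$

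which is the stated bound.

*Sharpness.* Take energy distributions at $\beta$ proportional to $e^{-\omega^2/2}(1\pm\cos q\omega)$. Then

$$Z_\pm(x)\propto e^{x^2/2}\big(1\pm e^{-q^2/2}\cos qx\big).$$

For large $q$, their variances are $1+o(1)$ at every temperature, while $\sup|\Delta'|\sim2qe^{-q^2/2}$ and $|\Delta''(0)|\sim2q^2e^{-q^2/2}$. Choose $q\sim\sqrt{2\lambda}$ so that $\sup|\Delta'|$ is just below $\delta$, and rescale the energy by $1-o(1)$ so that the variances are below $1$.

Truncate both spectra far from the origin and add a very small atom at the lower edge. This changes $\ln Z_\pm$ and its first two derivatives arbitrarily little on $[0,\beta_0]$. After translation and normalization, both spectra are admissible for sufficiently large $S_\infty$ and $W$. ∎
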